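\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Rb{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Ic{\mathcal{I}}
\def\ind{\mathbf{1}}
\def\chif{\chi_{\mathrm{frac}}}
\def\fmu{\varphi_\mu}
\DeclareMathOperator{\VP}{VP}
\DeclareMathOperator{\imp}{imp}

\title{Unit disk graphs with imperfection ratio above $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerke and McDiarmid conjectured in 2001 that the imperfection ratio of a unit disk graph is at most $3/2$. This would bound the fractional chromatic number by $3/2$ times the clique number $\omega$.

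We disprove the conjecture by constructing unit disk graphs with arbitrarily large $\omega$ and fractional chromatic number at least $\frac{20}{13}(\omega-4)$. The construction transfers an entropy lower bound from a set system on twenty points to a graph. We also improve the upper bound on the imperfection ratio from $2.155$ to $2.144$.
\end{abstract}

\maketitle

\section{Introduction}

Take finitely many points in the plane and join two of them if their distance is at most $1$. The result is called a \emph{unit disk graph}. If the points are radio transmitters and edges indicate interference, then the chromatic number $\chi$ is the number of channels needed. The clique number $\omega$ is the obvious lower bound for it, and it is a long-standing problem to determine how far apart the two can be.

\subsection{The imperfection ratio}
Suppose that each vertex $x$ of a graph $G$ has a demand $y_x\ge0$. Let $\omega(G,y)$ be the largest total demand of a clique. Let $\chif(G,y)$ be the least total weight that can be placed on independent sets so that the sets containing $x$ receive at least $y_x$, for every $x$. For $y\equiv1$ these are $\omega(G)$ and the fractional chromatic number $\chif(G)$. Gerke and McDiarmid \cite{GM} introduced the \emph{imperfection ratio}
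\[ \imp(G)=\max_{y\ne0}\frac{\chif(G,y)}{\omega(G,y)} , \]
and proved that $\imp(G)\le1+2/\sqrt3\approx2.155$ for unit disk graphs.

On the other hand, $3k-1$ equally spaced points on a suitable circle give a unit disk graph with clique number $k$ and independence number $2$. Hence the ratio can be arbitrarily close to $3/2$.

\begin{conjecture*}[Gerke and McDiarmid \cite{GM}]
Every unit disk graph $G$ satisfies $\imp(G)\le3/2$.
\end{conjecture*}

\subsection{Bounds for unit disk graphs}
Our main result is that the conjecture is false. We write $\alpha$ for the independence number.

\begin{introthm}\label{thm:main}
For every $m\ge1$ there is a unit disk graph $G_m$ on $40m$ vertices with $\alpha(G_m)\le13$ and $2m\le\omega(G_m)\le2m+4$. Consequently,
\[ \chi(G_m)\ge\chif(G_m)\ge\frac{20}{13}\big(\omega(G_m)-4\big)
\quad\text{and}\quad \imp(G_m)\ge\frac{20}{13}\cdot\frac{m}{m+2} . \]
In particular, $\imp(G_m)>3/2$ for $m\ge79$.
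\end{introthm}

Thus the inequality $\chi\le\frac32\omega$ fails as well, even if an additive term $o(\omega)$ is allowed. The old upper bound is not tight either.

\begin{introthm}\label{thm:upper}
Every unit disk graph $G$ satisfies $\imp(G)<2.144$.
\end{introthm}

So the supremum of $\imp$ over unit disk graphs lies between $20/13\approx1.538$ and $2.144$. We do not determine its value.

\subsection{Connection to graph entropy}
Let $H(G,\mu)$ be K\"orner's entropy \cite{Korner} of $G$ with respect to a distribution $\mu$ on its vertices, and let $H(\mu)$ be the Shannon entropy. Consider
\[ \Delta(G,\mu)=H(G,\mu)+H(\overline G,\mu)-H(\mu) . \]
Csisz\'ar, K\"orner, Lov\'asz, Marton and Simonyi \cite{CKLMS} proved that $\Delta(G,\mu)$ vanishes for all $\mu$ exactly when $G$ is perfect. Simonyi \cite{Simonyi} showed that $\max_\mu\Delta(G,\mu)=\log\imp(G)$. The conjecture therefore says that $\Delta\le\log(3/2)$ for unit disk graphs.

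Our lower bound can be phrased in the language of the work of Harangi, Niu and Bai \cite{HNB} on graphon entropy. They attach an entropy to an arbitrary set system, which need not consist of the independent sets of a graph. Random members of the system give upper bounds, and functions satisfying one linear inequality per member give lower bounds. Moreover, the minimizer of the upper bound satisfies these inequalities itself. For finite alphabets, which are all we need, this duality goes back to \cite{CKLMS}.

\subsection{Set systems}
We work with the following system. Take points at mutual distances at least $1$, and consider the subsets that contain no equilateral triangle of side $1$. Under a condition on angles, we show that the entropy of this system is asymptotically a lower bound for $\Delta$. To do so, we replace each point by a tiny cluster whose points lie at widely separated scales, and we lift the minimizer to the clusters.

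A single triangle recovers the value $3/2$. The new geometric ingredient is a way to forbid two triangles that share an edge, without increasing the clique number by more than a constant. We then arrange six such rhombi and one triangle in a ring.

\subsection{Unit disk coloring in the literature}
Peeters \cite{Peeters} proved that $\chi\le3\omega-2$, and Malesi\'nska, Piskorz and Wei\ss enfels \cite{MPW} gave examples with $\chi/\omega\ge3/2$. Bruhn \cite{Bruhn} proved $\chi\le\frac32\omega$ for unit disk graphs with $\alpha\le2$. Recently, da Fonseca and Dutta \cite{FD} found a randomized algorithm that uses at most $2.0483\chi$ colors. Their paper lists $3/2$ as the best known lower bound on the asymptotic ratio $\chi/\omega$, and $2.155$ as the best known upper bound on $\chif/\omega$.

Some of our devices are classical. Chains of rhombi that propagate a color appear in the Moser spindle \cite{Moser}. Antipodal pairs on a circle are the standard realization of the complement of a matching as a unit disk graph. The proof of Theorem~\ref{thm:upper} starts from the random strips of \cite{GM}. It moves them closer together at a loss of higher order, in the spirit of Croft's construction of a dense set avoiding distance $1$ \cite{Croft}.

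\subsection*{Outline of the paper}
Section~\ref{sec:defs} gives the definitions and states a transfer theorem, which is proved in Section~\ref{sec:transfer}. We construct the ring and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Section~\ref{sec:examples} discusses examples and the limits of the method.

\section{Rigorous definitions and statements}\label{sec:defs}

\subsection{Entropy of a set system}
Let $\Ic$ be a family of subsets of a finite set $\Omega$ that covers $\Omega$. Let $\mu$ be a strictly positive probability distribution on $\Omega$. We write $\VP(\Ic)$ for the convex hull of the indicator functions $\ind_J$, $J\in\Ic$, and set
\[ \fmu(a)=-\sum_{x\in\Omega}\mu(x)\log a(x),\qquad
H(\Ic,\mu)=\min_{a\in\VP(\Ic)}\fmu(a) . \]
The minimum is attained at a strictly positive function. When $\Ic$ consists of the independent sets of a graph $G$, we write $\VP(G)$ and $H(G,\mu)$.

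\begin{definition}
A function $b\colon\Omega\to(0,\infty)$ is a \emph{certificate} for $(\Ic,\mu)$ if
\[ \sum_{x\in J}\frac{\mu(x)}{b(x)}\le1\quad\text{for every }J\in\Ic . \]
\end{definition}

We recall the finite case of the matching bounds, with its short proof.

\begin{proposition}[\cite{CKLMS,HNB}]\label{prop:match}
Every certificate $b$ satisfies $\fmu(b)\le H(\Ic,\mu)$. A minimizer $a$ of $\fmu$ over $\VP(\Ic)$ is a certificate.
\end{proposition}
\begin{proof}
Averaging the certificate inequalities gives $\sum_x\mu(x)a(x)/b(x)\le1$. By Jensen's inequality,
\[ \fmu(b)-\fmu(a)=\sum_x\mu(x)\log\frac{a(x)}{b(x)}\le0 . \]
The derivative of $\fmu$ at $a$ in the direction $\ind_J-a$ equals $1-\sum_{x\in J}\mu(x)/a(x)$. It is nonnegative by minimality.
\end{proof}

For every graph $G$ we have
\begin{equation}\label{eq:basic}
H(G,\mu)\le\log\chif(G),\qquad H(\overline G,\mu)\ge H(\mu)-\log\omega(G).
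\end{equation}
Indeed, a normalized optimal fractional coloring gives some $a\in\VP(G)$ with $a\ge1/\chif(G)$. For the second inequality, $b=\omega(G)\mu$ is a certificate for the system of cliques.

\subsection{Frames}
Let $S\subset\Rb^2$ be a finite set whose points, called \emph{sites}, have mutual distances at least $1$. A \emph{contact} is a pair of sites at distance exactly $1$. A \emph{triangle} is a triple of sites that are pairwise in contact.

\begin{definition}\label{def:frame}
A \emph{frame} consists of such a set $S$, a family of pairwise disjoint contacts called \emph{dimers}, and unit vectors $d_v$, $v\in S$, with the following properties.
\begin{enumerate}[(F1)]
\item If $uv$ is a dimer, then $d_v=-d_u$ and $\langle d_u,v-u\rangle=0$.
\item If $uv$ is any other contact, then $\langle d_u,v-u\rangle\ne0$ and $\langle d_v,u-v\rangle\ne0$.
\item If $uvw$ is a triangle and neither $uv$ nor $uw$ is a dimer, then $\langle d_u,v-u\rangle$ and $\langle d_u,w-u\rangle$ have opposite signs.
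\end{enumerate}
The \emph{system of the frame}, $\Ic(S)$, consists of the subsets of $S$ that contain no triangle.
\end{definition}

Condition (F3) says that the line through $u$ perpendicular to $d_u$ separates $v$ from $w$.

\subsection{The transfer theorem}
For $m\ge1$ let $V_m=S\times\{1,\dots,m\}\times\{-1,1\}$. We say that $(v,i,\sigma)\in V_m$ lies \emph{over} $v$ and has \emph{level} $i$ and \emph{sign} $\sigma$. A distribution $\mu$ on $S$ lifts to the distribution $\mu_m(v,i,\sigma)=\mu(v)/(2m)$ on $V_m$.

\begin{theorem}\label{thm:transfer}
For every frame and every $m\ge1$ there is a unit disk graph $G_m$ with vertex set $V_m$ and the following properties.
\begin{enumerate}[(i)]
\item $2m\le\omega(G_m)\le2m+4$.
\item An independent set has at most one vertex over each site, and the sites it uses form a member of $\Ic(S)$.
\item For every strictly positive $\mu$, we have $H(G_m,\mu_m)\ge H(\Ic(S),\mu)+\log(2m)$. Both $\log\imp(G_m)$ and $\Delta(G_m,\mu_m)$ are at least
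\[ H(\Ic(S),\mu)-\log(1+2/m) . \]
\end{enumerate}
\end{theorem}

\section{Proof of the transfer theorem}\label{sec:transfer}

\subsection{Placing the points}
Partition $S$ into \emph{blocks}: each dimer is a block, and so is each remaining site. List all pairs (level, block) in nondecreasing order of level. Give the $r$th pair the \emph{scale} $\theta^r$, where $\theta\in(0,1/4)$ will be chosen below. Each element of $V_m$ inherits the scale of its level and block. Thus higher levels have smaller scales, and two distinct scales differ by a factor of at least $1/\theta$.

Let $x=(v,i,\sigma)$ have scale $\delta$. If $v$ is not in a dimer, put
\[ p(x)=v+\sigma\delta d_v . \]
If $v\bar v$ is a dimer, put
\[ p(x)=v+\sigma\delta d_v+\Big(\tfrac12-\sqrt{\tfrac14-\delta^2}\Big)(\bar v-v) . \]
In the second case, (F1) shows that $p(x)$ lies on the circle with diameter $v\bar v$, and that its antipode is $p(\bar v,i,\sigma)$. In both cases,
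\begin{equation}\label{eq:error}
|p(x)-v-\sigma\delta d_v|\le2\delta^2,\qquad |p(x)-v|\le2\delta .
\end{equation}
The points $p(x)$ are distinct. Over the same site they have different $d_v$-coordinates, and over different sites they are separated by \eqref{eq:error}.

Join $x$ and $x'$ in $G_m$ if $|p(x)-p(x')|<1$. This is a unit disk graph: dividing all coordinates by the largest distance below $1$ turns the strict inequality into the usual one.

If $uv$ is a contact but not a dimer, we say that $(u,i,\sigma)$ \emph{faces} $v$ when $\sigma\langle d_u,v-u\rangle>0$. By (F2), exactly one of the two signs faces $v$.

\begin{lemma}\label{lem:adj}
If $\theta$ is small enough, the following holds for distinct vertices $x$ over $u$ and $x'$ over $v$.
\begin{enumerate}[(a)]
\item If $u=v$, they are adjacent. If $|u-v|>1$, they are not adjacent.
\item If $uv$ is a dimer, they are adjacent unless they have the same level and the same sign.
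\item If $uv$ is any other contact, their scales differ. If $x$ has the larger scale, they are adjacent if and only if $x$ faces $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every point is within $2\theta$ of its site, which gives (a) for small $\theta$. Two points on a circle of diameter $1$ are at distance less than $1$ unless they are antipodal. This gives (b).

In (c), the sites belong to different blocks, so the scales differ. Let $x$ have sign $\sigma$ and scale $\delta\le\theta$, and let $x'$ have scale at most $\theta\delta$. By \eqref{eq:error},
\[ p(x')-p(x)=(v-u)-\sigma\delta d_u+\eta,\qquad
|\eta|\le2\delta^2+2\theta\delta\le4\theta\delta\le\delta . \]
Since $|v-u|=1$, it follows that
\[ \Big|\,|p(x')-p(x)|^2-1+2\sigma\delta\langle d_u,v-u\rangle\Big|
\le2|\eta|+(\delta+|\eta|)^2\le12\theta\delta . \]
Choose $6\theta$ smaller than the absolute values of all the inner products in (F2). Then $|p(x')-p(x)|<1$ holds exactly when $\sigma\langle d_u,v-u\rangle>0$.
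\end{proof}

We fix such a $\theta$ from now on.

\subsection{Cliques}
\begin{lemma}\label{lem:clique}
Every clique $K$ of $G_m$ has at most $2m+4$ vertices.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:adj}(a), the sites used by $K$ are pairwise in contact. In the plane there can be at most three such sites.

Let $Q_i$ be the set of sites over which $K$ has a vertex of level greater than $i$. Let $K_i$ be the set of vertices of $K$ that have level $i$ and lie over $Q_i$. Note that $K_m=\emptyset$. A vertex of $K$ outside all the $K_i$ has the highest level used by $K$ over its own site. There are at most $3\cdot2=6$ such vertices. It therefore suffices to prove that $|K_i|\le2$, since then $|K|\le2(m-1)+6$.

Let $x\in K_i$ lie over $u$, and let $v\in Q_i\setminus\{u\}$ be such that $uv$ is not a dimer. Then $x$ is adjacent to a vertex of smaller scale over $v$. By Lemma~\ref{lem:adj}(c), $x$ faces $v$. We now distinguish four cases.
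\begin{itemize}
\item If $|Q_i|\le1$, only two vertices of level $i$ are available.
\item If $Q_i$ is a dimer, the four available vertices form two nonadjacent pairs. At most two of them belong to $K$.
\item If $Q_i$ is any other contact, each site has just one vertex of level $i$ facing the other site.
\item Suppose that $Q_i$ is a triangle. It contains at most one dimer, as dimers are disjoint. By (F3), a site outside this dimer has no vertex facing both other sites, so it contributes nothing. Each end of the dimer, if there is one, has just one vertex of level $i$ facing the third site.
\end{itemize}
In every case $|K_i|\le2$.
\end{proof}

\subsection{Independent sets}
\begin{lemma}\label{lem:indep}
No independent set of $G_m$ has vertices over all three sites of a triangle.
\end{lemma}
\begin{proof}
Suppose that $x,x',x''$ are pairwise nonadjacent and lie over the sites $u,v,w$ of a triangle, respectively.

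Assume first that the triangle contains no dimer. The three scales are then distinct, and we may assume that $x$ has the largest. By (F3), $x$ faces $v$ or $w$. So it is adjacent to $x'$ or $x''$, a contradiction.

Now assume that $uv$ is a dimer. By Lemma~\ref{lem:adj}(b), $x$ and $x'$ have the same scale $\delta$ and the same sign. By (F1) and (F2),
\[ \langle d_v,w-v\rangle=-\langle d_u,w-u\rangle\ne0 , \]
so one of $x,x'$ faces $w$. If the scale of $x''$ is smaller than $\delta$, that vertex is adjacent to $x''$. Otherwise the scale of $x''$ is larger than $\delta$. By (F3), $x''$ faces $u$ or $v$, so it is adjacent to $x$ or $x'$. Both cases give a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:transfer}}
The $2m$ vertices over a site form a clique. Together with Lemmas~\ref{lem:clique} and \ref{lem:indep}, this gives (i) and (ii).

For (iii), let $a$ minimize $\fmu$ over $\VP(\Ic(S))$, and define
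\[ b(v,i,\sigma)=\frac{a(v)}{2m} . \]
Let $J$ be independent in $G_m$, and let $J_0$ be the set of sites it uses. By (ii) and Proposition~\ref{prop:match},
\[ \sum_{x\in J}\frac{\mu_m(x)}{b(x)}=\sum_{v\in J_0}\frac{\mu(v)}{a(v)}\le1 . \]
Hence $b$ is a certificate, and
\[ H(G_m,\mu_m)\ge\varphi_{\mu_m}(b)=H(\Ic(S),\mu)+\log(2m) . \]
By \eqref{eq:basic}, both $\log\imp(G_m)$ and $\Delta(G_m,\mu_m)$ are at least $H(G_m,\mu_m)-\log\omega(G_m)$. Now apply (i). \qed

\section{Proof of the main result}\label{sec:main}

It remains to find a frame whose entropy exceeds $\log(3/2)$. We proceed in three steps:
\begin{itemize}
\item we place twenty sites around a circle;
\item we check that they form a frame with thirteen triangles;
\item we determine the entropy by finding a certificate that lies in the vertex-packing polytope.
\end{itemize}

\subsection{The ring}
The function $\sqrt3\sin3\psi-\sin(\psi/2)$ is positive at $\pi/4$ and negative at $\pi/3$. Fix a zero $\psi\in(\pi/4,\pi/3)$, and put
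\[ \beta=2\pi-6\psi\in(0,\pi/2),\qquad
R=\frac{\sqrt3}{2\sin(\psi/2)},\qquad h=R\cos(\psi/2) . \]
On the circle of radius $R$, the angle $\psi$ subtends a chord of length $\sqrt3$. Since $\sin(\beta/2)=\sin3\psi$, the angle $\beta$ subtends a chord of length $1$. In particular, $\beta<\psi$. Also $h=\frac{\sqrt3}{2}\cot(\psi/2)>3/2$.

Let $S$ consist of the following sites, given in polar coordinates (see Figure~\ref{fig:ring}):
\[
\begin{array}{llll}
\text{site}&\text{radius}&\text{angle}&\\ \hline
t_i&R&\beta/2+i\psi&(0\le i\le6)\\
u_i&h-1/2&\beta/2+(i-1/2)\psi&(1\le i\le6)\\
v_i&h+1/2&\beta/2+(i-1/2)\psi&(1\le i\le6)\\
z&R\cos(\beta/2)+\sqrt3/2&0&
\end{array}
\]
The segment $u_iv_i$ has length $1$, and it and the chord $t_{i-1}t_i$ bisect each other perpendicularly. The site $z$ is the outer apex of the equilateral triangle on $t_6t_0$. Hence we have thirteen triangles:
\begin{equation}\label{eq:triangles}
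t_{i-1}u_iv_i\quad\text{and}\quad t_iu_iv_i\quad(1\le i\le6),\qquad t_0t_6z .
\end{equation}
Let the dimers be the six pairs $u_iv_i$. Take $d_{u_i}=-d_{v_i}$ parallel to $t_{i-1}t_i$, take $d_{t_i}$ radial, and take $d_z$ parallel to $t_0t_6$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\foreach \i in {0,...,6} {\coordinate (t\i) at ({15.42+54.86*\i}:1.880);}
\foreach \i in {1,...,6} {
 \coordinate (u\i) at ({15.42+54.86*(\i-0.5)}:1.169);
 \coordinate (v\i) at ({15.42+54.86*(\i-0.5)}:2.169);}
\coordinate (z) at (0:2.678);
\foreach \i/\j in {1/0,2/1,3/2,4/3,5/4,6/5} {
 \draw[fill=gray!15] (t\j)--(u\i)--(t\i)--(v\i)--cycle;
 \draw[line width=2pt] (u\i)--(v\i);
 \fill (u\i) circle (1.5pt); \fill (v\i) circle (1.5pt);
 \node at ({15.42+54.86*(\i-0.5)}:0.92) {$u_{\i}$};
 \node at ({15.42+54.86*(\i-0.5)}:2.42) {$v_{\i}$};}
\draw[fill=gray!15] (t0)--(z)--(t6)--cycle;
\foreach \i in {0,...,6} {
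 \fill (t\i) circle (1.5pt);
 \node at ({15.42+54.86*\i}:2.2) {$t_{\i}$};}
\fill (z) circle (1.5pt); \node[right] at (z) {$z$};
\end{tikzpicture}
\caption{The ring, with $\psi\approx54.86^\circ$. All segments have length $1$, and the thick ones are the dimers.}
\label{fig:ring}
\end{figure}

\subsection{Checking the frame conditions}
\begin{lemma}\label{lem:frame}
These data form a frame. Its contacts are the sides of the triangles in \eqref{eq:triangles}, and it has no other triangles.
\end{lemma}
\begin{proof}
Consider the tangent to the circle of radius $R$ at $t_i$. A chord of length $\sqrt3$ from $t_i$ makes the angle $\psi/2<\pi/6$ with the tangent ray on its side. So the ends of the corresponding dimer are seen from $t_i$ at the angle $\pi/6+\psi/2$ inward and the angle $\pi/6-\psi/2$ outward from that ray. Similarly, $t_6$ and $z$ are seen from $t_0$ at the angle $\beta/2$ inward and the angle $\pi/3-\beta/2$ outward from the other tangent ray. The situation at $t_6$ is symmetric. All these angles lie strictly between $0$ and $\pi/3$.

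This verifies (F2) and (F3) at each $t_i$ for the triangles in \eqref{eq:triangles}. At the sites $u_i$, $v_i$ and $z$, conditions (F1)--(F3) for these triangles are immediate from the choice of directions.

It remains to show that two sites not in a common triangle of \eqref{eq:triangles} are at distance greater than $1$. All sites have radius at least $h-1/2$. If the angular separation of two sites is at least $\psi$, their distance is therefore at least
\[ (2h-1)\sin\frac\psi2=\sqrt3\cos\frac\psi2-\sin\frac\psi2
=2\cos\Big(\frac\psi2+\frac\pi6\Big)>1 . \]
The gaps between consecutive polar angles are $\psi/2$, except for the two gaps $\beta/2$ next to $z$. A pair with separation less than $\psi$ spans at most one gap of size $\psi/2$. If such a pair is not in a common triangle, it thus consists of one of $u_1,v_1$ and one of $z,t_6$, or it is the mirror image of such a pair. In the first case, both sites are at distance $1$ from $t_0$, at angles less than $\pi/3$ from opposite tangent rays. They subtend an angle greater than $\pi/3$ at $t_0$, so their distance exceeds $1$. The mirror case is the same.

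The listed contacts clearly form no further triangle.
\end{proof}

\subsection{The entropy of the ring}
\begin{lemma}\label{lem:ring}
Every member of $\Ic(S)$ has at most $13$ sites, and the constant function $13/20$ belongs to $\VP(\Ic(S))$. Consequently, $H(\Ic(S),\mu)=\log(20/13)$ for the uniform distribution $\mu$.
\end{lemma}
\begin{proof}
The members of $\Ic(S)$ are the complements of the sets $U$ that meet every triangle. We first show that $|U|\ge7$ for each such set. Let
\[ F=\{i:\ u_i\notin U\text{ and }v_i\notin U\} . \]
If $F$ is empty, $U$ contains a site from each of the six dimers, and also a site of $t_0t_6z$. Otherwise, $U$ contains both $t_{i-1}$ and $t_i$ for every $i\in F$, which accounts for at least $|F|+1$ sites. It also contains at least $6-|F|$ sites of dimers. In both cases $|U|\ge7$.

Next we construct a random $U$. Start with $\{z\}$ with probability $7/20$, and with each of the following thirteen sets with probability $1/20$:
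\[ \{t_0,\dots,t_j\}\ \ (0\le j\le5),\qquad
\{t_j,\dots,t_6\}\ \ (1\le j\le6),\qquad \{t_0,\dots,t_6\} . \]
For every $i$ such that $t_{i-1}$ and $t_i$ are not both present, add one of $u_i,v_i$ uniformly at random. The resulting set meets every triangle.

Each $t_i$ lies in $(6-i)+i+1=7$ of the thirteen sets. Each pair $t_{i-1},t_i$ lies in $(6-i)+(i-1)+1=6$ of them, so each of $u_i,v_i$ is added with probability $\frac12\cdot\frac{14}{20}$. Thus every site belongs to $U$ with probability $7/20$.

We have shown that the constant $13/20$ lies in $\VP(\Ic(S))$. By the first part it is also a certificate for the uniform distribution. Proposition~\ref{prop:match} gives the value of the entropy.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Apply Theorem~\ref{thm:transfer} to the ring. The graph $G_m$ has $20\cdot2m=40m$ vertices, and $2m\le\omega(G_m)\le2m+4$. Part (ii) and Lemma~\ref{lem:ring} give $\alpha(G_m)\le13$. Part (iii) and \eqref{eq:basic} give
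\[ \chif(G_m)\ge\frac{40m}{13}\ge\frac{20}{13}\big(\omega(G_m)-4\big),\qquad
\imp(G_m)\ge\frac{20m}{13(m+2)} . \]
The last fraction exceeds $3/2$ exactly when $m>78$. \qed

\medskip
For instance, $G_{79}$ has $3160$ vertices, clique number at most $162$, and chromatic number at least $244>\frac32\cdot162$.

\section{Proof of the upper bound}\label{sec:upper}

We use two standard facts: complements of comparability graphs are perfect, and in a perfect graph every nonnegative vector whose sum on each clique is at most $1$ belongs to the vertex-packing polytope \cite{Chvatal}.

Let $G$ be a unit disk graph, identified with its point set, and scale the demands so that $\omega(G,y)=1$. We will construct a random independent set $J$ such that $\P(x\in J)\ge c\,y_x$ for all $x$, where $c>0.4665$. Its distribution, divided by $c$, shows that $\chif(G,y)\le1/c<2.144$.

\subsection{One strip}
Put $w=\sqrt3/2$. Two nonadjacent points in a horizontal strip of width $w$ have horizontal distance greater than $1/2$. Hence the relation ``nonadjacent to and left of'' is transitive, and the points in the strip induce a perfect graph. So there is a random independent set in the strip that contains each of its points $x$ with probability exactly $y_x$.

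\subsection{Narrowing the gaps}
Let $g=\cos(1/4)$ and $L=w+g$. Choose a unit vector $e$ and a number $s\in[0,L)$ independently and uniformly, and consider the strips
\[ \Sigma_k=\{x:\ kL\le\langle x,e\rangle-s\le kL+w\},\qquad k\in\mathbb Z . \]
Given the strips, choose independent sets $J_k\subseteq\Sigma_k$ as above, independently for different $k$. Delete from each $J_k$ the points that have a neighbor in the original set $J_{k-1}$, and let $J$ be the union of what remains. Nonconsecutive strips are at distance at least $2g+w>1$, so $J$ is independent.

A given point lies in some strip with probability $w/L$. By the union bound and the independence of the sets $J_k$,
\begin{equation}\label{eq:survive}
\P(x\in J)\ge y_x\Big(\frac wL-\sum_{x'\sim x}y_{x'}\,q(x,x')\Big),
\end{equation}
where $q(x,x')$ is the probability that $x\in\Sigma_k$ and $x'\in\Sigma_{k-1}$ for some $k$.

For this event to occur, the height of $x$ above the lower edge of its strip must be at most $\langle x-x',e\rangle-g$. Given $e$, it therefore has probability at most $(\langle x-x',e\rangle-g)_+/L$. Since $|x-x'|\le1$, averaging over $e$ gives
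\[ q(x,x')\le\frac1{2\pi L}\int_{-1/4}^{1/4}(\cos\xi-g)\,\mathrm d\xi
=\frac{\sin\frac14-\frac14\cos\frac14}{\pi L} . \]
The unit disk around $x$ is a union of six sectors of diameter $1$, so $\sum_{x'\sim x}y_{x'}\le6$. By \eqref{eq:survive}, we may take
\[ c=\frac{\frac{\sqrt3}2-\frac6\pi\big(\sin\frac14-\frac14\cos\frac14\big)}{\frac{\sqrt3}2+\cos\frac14}
>\frac{0.86602-1.91\cdot0.00518}{0.86603+0.96892}>0.4665 . \]
This proves Theorem~\ref{thm:upper}. \qed

\section{Examples}\label{sec:examples}

Two small frames show where the gain over $3/2$ comes from.

\begin{example}[One triangle]
Take a single triangle with no dimers, and let each $d_v$ be parallel to the side opposite $v$. The system consists of all proper subsets. The constant $2/3$ lies in $\VP(\Ic(S))$ and is a certificate for the uniform distribution. So the entropy is $\log(3/2)$, and Theorem~\ref{thm:transfer} recovers the earlier lower bound.
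\end{example}

\begin{example}[One rhombus]
Let $tuv$ and $t'uv$ be distinct triangles of a frame. Then $uv$ must be a dimer. Indeed, suppose it is not. Since $v-u=(t-u)+(t'-u)$, the sign conditions (F3) at $u$ cannot hold for both triangles, so $ut$ or $ut'$ is a dimer. Say it is $ut$. Then $\langle d_u,v-u\rangle=\langle d_u,t'-u\rangle$, which contradicts (F3) for $t'uv$.

Now suppose that a random member of $\Ic(S)$ omits each site with probability $1/3$. It must omit exactly one site of each triangle, so it omits $t$ if and only if it omits $t'$. In the ring, this would force $t_0$ and $t_6$ to be omitted together, which is impossible in the triangle $t_0t_6z$.
\end{example}

The next observation limits what Theorem~\ref{thm:transfer} can give.

\begin{proposition}
Every frame satisfies $H(\Ic(S),\mu)\le\log2$. If its graph of contacts is $3$-colorable, then $H(\Ic(S),\mu)\le\log(3/2)$.
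\end{proposition}
\begin{proof}
In any subset of $S$, an extreme point of the convex hull has at most three contacts. Hence the graph of contacts is $4$-colorable. The union of two color classes contains no triangle. Choosing the two classes at random shows that the constant $1/2$ lies in $\VP(\Ic(S))$. With three colors, the same argument gives the constant $2/3$.
\end{proof}

\begin{question}
What is the supremum of $\imp(G)$ over unit disk graphs? Is it at most $2$?
\end{question}

\begin{question}
What is the least independence number of a unit disk graph with $\chi>\frac32\omega$? By \cite{Bruhn} and Theorem~\ref{thm:main}, it lies between $3$ and $13$.
\end{question}

\end{document}
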